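\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem*{theoremA}{Theorem A}
\newcommand{\R}{\mathbb R}
\newcommand{\Av}{\mathcal A}
\newcommand{\HL}{\mathsf M}
\newcommand{\Id}{\mathbf 1}

\begin{document}

\title[Uniform and endpoint estimates]{Uniform and endpoint estimates for bilinear Hilbert transforms along arbitrary polynomial curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the bilinear Hilbert transform along any polynomial curve $(P(t),Q(t))$ satisfies $L^r$ estimates, $r>1$, with a bound independent of the coefficients. For $r\le1$ we obtain the endpoint $r=\frac{d-1}{d}$ in the theorem of Li and Xiao, and we allow a linear term.
\end{abstract}

\maketitle

\section{Introduction}

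Let $d\ge2$, and let $P,Q$ be real polynomials of degree at most $d$ with $P(0)=Q(0)=0$. To the curve $\Gamma=(P(t),Q(t))$ we attach the operators
\begin{align*}
H_\Gamma(f,g)(x)&=\mathrm{p.v.}\int_\R f(x-P(t))\,g(x-Q(t))\,\frac{dt}t,\\
M_\Gamma(f,g)(x)&=\sup_{R>0}\frac1{2R}\int_{-R}^R|f(x-P(t))\,g(x-Q(t))|\,dt.
\end{align*}
For the line $(t,\beta t)$ we write $H_\beta$ and $M_\beta$. Throughout the paper
\[
1<p_1,p_2<\infty,\qquad \frac1r=\frac1{p_1}+\frac1{p_2},
\]
and $\|\cdot\|$ is the norm, possibly infinite, of an operator from $L^{p_1}\times L^{p_2}$ to $L^r$.

Lines were treated by Lacey and Thiele \cite{LT}, monomial curves by Li \cite{Li13}, and non-flat curves by Lie \cite{Lie15}. For $\Gamma=(t,Q(t))$ with $Q'(0)=0$, Li and Xiao \cite{LX} bounded $H_\Gamma$ and $M_\Gamma$ uniformly in the coefficients when $r>\frac{d-1}d$. They showed that this fails for $r<\frac{d-1}d$, and left open the endpoint and the case of a linear term. Dong \cite{Do} obtained non-uniform bounds when $P$ and $Q$ have different degrees and different orders of vanishing at $0$. The curves $(t,at+bt^m)$ were handled by Gaitan and Lie \cite{GaL} for $m\ne2$, and very recently by Lie \cite{Lie26} for $m=2$, with a constant depending on $a$. Our first result removes every restriction on the curve.

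\begin{theorem}\label{th1}
If $r>1$, then $\|H_\Gamma\|\le C(d,p_1,p_2)$ for all $\Gamma=(P,Q)$.
\end{theorem}

The curve $(t,t)$ shows that $r>1$ is necessary in this generality. Away from the diagonal direction one can go below $1$, down to and including the critical exponent.

\begin{theorem}\label{th2}
Let $\Gamma=(t,Q(t))$, $\alpha=Q'(0)$ and $r\ge\frac{d-1}d$.
\begin{itemize}
\item[(i)] If $\alpha=0$, then $\|H_\Gamma\|+\|M_\Gamma\|\le C(d,p_1,p_2)$.
\item[(ii)] If $|\alpha-1|\ge c_0>0$ and $r>\frac23$, then $\|H_\Gamma\|\le C(d,p_1,p_2,c_0)$ and $\|M_\Gamma\|\le C(d,p_1,p_2,\alpha)$.
\end{itemize}
\end{theorem}

The condition $r>\frac23$ is automatic when $d\ge4$. Theorem \ref{th2} comes from a formula for the norms. Put
\[
\tau=\frac{|P'-Q'|}{|P'|+|Q'|},\qquad
N_r(\Gamma)=\sup_{R>0,\ 0<h\le1}h^{1-\frac1r}\,\frac{|\{t\in[-R,R]:\tau(t)\le h\}|}{2R}.
\]
Thus $N_r(\Gamma)\ge1$, with equality if $r\ge1$.

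\begin{theorem}\label{th3}
Let $\Gamma=(t,Q(t))$, $\alpha=Q'(0)$ and $|\alpha-1|\ge c_0>0$. For every $r>\frac12$,
\[
\|H_\Gamma\|\sim N_r(\Gamma)+\|H_\alpha\|,\qquad \|M_\Gamma\|\sim N_r(\Gamma)+\|M_\alpha\|,
\]
with constants depending only on $d,p_1,p_2,c_0$.
\end{theorem}

Guo, Li and Zhan \cite[Question 1.4]{GLZ} ask for the optimal threshold in $r$ for a given polynomial curve, and note that this is open already in the bilinear case. The next theorem addresses that case. Let $n$ be the largest order of a real zero of $1-Q'/P'$, with $n=0$ if there is none. If $Q/P\to1$ as $t\to0$ or as $t\to\infty$, set instead $n=\infty$ and $\frac n{n+1}=1$.

\begin{theorem}\label{th4}
Let $P,Q$ be linearly independent and $r<1$. Assume either that $r>\frac23$, or that $P,Q$ have different degrees and different orders of vanishing at $0$. The following are equivalent:
\[
\text{\rm(i) } r\ge\tfrac n{n+1};\qquad \text{\rm(ii) } N_r(\Gamma)<\infty;\qquad \text{\rm(iii) } \|M_\Gamma\|<\infty.
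\]
They imply $\|H_\Gamma\|<\infty$, and the converse holds if $P(t)=t$. If $r>\frac23$ and $N_r(\Gamma)\le N$, then $\|H_\Gamma\|\le C(d,p_1,p_2,N)$.
\end{theorem}

The converse for $H_\Gamma$ needs some hypothesis, since $H_\Gamma=0$ when $P$ and $Q$ are even. We do not decide the range $r\le\frac23$ in the presence of a linear term; Theorem \ref{th3} reduces it to the same question for lines. We also do not treat infinite $p_i$, which \cite{Lie26} allows for parabolas.

The proof compares $\Gamma$ with a curve that becomes a line in an exponential coordinate. This coordinate appears in \cite{Lie26} for $(t,at+bt^2)$. There it reduces the maximal function to Lacey's theorem, as it will in our Section \ref{smax}, while the singular integral is treated with quadratic and cubic wave packets. We use it for the singular integral too, so that time-frequency analysis enters only through known bounds for $H_\beta$. This requires a decay estimate which is uniform in the curve and begins exactly at the frequency where the comparison stops being accurate. The endpoint rests on a separate packing argument.

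\section{Main structure of the proof}\label{sstr}

We write $X\lesssim Y$ if $X\le CY$ with $C$ depending only on $d,p_1,p_2$ and, where it is present, $c_0$. The Hardy--Littlewood maximal operator is $\HL$. We use the following results on lines. Part (a) extends earlier work of Thiele \cite{Th} and of Grafakos and Li \cite{GrL}.

\begin{theoremA}
Let $r>\frac23$ and $c>0$.
\begin{itemize}
\item[(a)] {\rm(Uraltsev--Warchalski \cite{UW})} $\sup_{-1\le\beta<0}\|H_\beta\|<\infty$.
\item[(b)] {\rm(Li \cite{Li06})} If $p_1,p_2<2$, then $\sup_{|\beta-1|\ge c}\|H_\beta\|<\infty$.
\item[(c)] {\rm(Lacey \cite{La})} $\|M_\beta\|<\infty$ for every $\beta\ne1$.
\end{itemize}
\end{theoremA}

By duality and symmetry, (a) gives $\sup_{\beta\in\R}\|H_\beta\|<\infty$ for $r>1$. Interpolating with (b), we get
\begin{equation}\label{lines}
\sup_{|\beta-1|\ge c}\|H_\beta\|<\infty\qquad(r>\tfrac23).
\end{equation}
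Theorems \ref{th2}(i) and \ref{th3} do not depend on Theorem A.

Fix an even smooth $\varphi$ with $\Id_{[-1,1]}\le\varphi\le\Id_{[-2,2]}$, and let $\psi(t)=\varphi(t)-\varphi(2t)\ge0$. Define
\[
T_j(f,g)(x)=\int f(x-P(2^jt))\,g(x-Q(2^jt))\,\psi(t)\frac{dt}t,
\]
and define $\Av_j$ in the same way with $dt$ in place of $dt/t$. For Schwartz functions, $H_\Gamma=\sum_jT_j$ pointwise and $M_\Gamma(f,g)\lesssim\sup_j\Av_j(|f|,|g|)$. By Fatou's lemma it is enough to consider finite intervals of $j$.

Assume that $P,Q$ are linearly independent, and put
\begin{equation}\label{uvw}
u=\frac{Q'}{P'},\qquad v=\frac u{1-u},\qquad w=\frac{v'}{vP'}=\frac{P'Q''-P''Q'}{P'Q'(P'-Q')}.
\end{equation}
The function $w$ is not constant. Otherwise $v=Ce^{wP}$, and since $v$ is rational, $v$ and $u$ would be constant. Up to a factor, $w'$ is the Blaschke curvature of the web formed by the level curves of $x$, $x-P(t)$ and $x-Q(t)$; see Christ \cite{Ch} for the role of this curvature in smoothing inequalities.

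We sort the scales by the moduli of roots, as in \cite{CRW}. Let $Z$ be the set of nonzero complex zeros and poles of
\begin{equation}\label{list}
P,\quad Q,\quad P-Q,\quad P',\quad Q',\quad P'-Q',\quad w,\quad w'.
\end{equation}
Given a large number $A$, call $j$ \emph{exceptional} if $A^{-1}2^j\le|z|\le A2^j$ for some $z\in Z$. There are $O(\log A)$ such $j$. The other integers form $O(1)$ maximal intervals, which we call \emph{blocks}.

Let $J$ be a finite interval in a block, and set
\[
t_-=2^{\min J},\quad t_+=2^{\max J},\quad \Omega=\{t\in\mathbb C:A^{-1/2}t_-\le|t|\le A^{1/2}t_+\}.
\]
Every $z\in Z$ has $|z|<t_-/A$ or $|z|>At_+$. Write $t-z$ as $t(1-z/t)$ in the first case and as $-z(1-t/z)$ in the second. Then each $F$ in \eqref{list} satisfies, on $\Omega$,
\begin{equation}\label{mono}
F(t)=c_Ft^{n_F}\big(1+O(\epsilon(t))\big),\qquad \frac{tF'(t)}{F(t)}=n_F+O(\epsilon(t)),
\end{equation}
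where $\epsilon(t)=A^{-1}(t_-/|t|+|t|/t_+)\le2A^{-1/2}$. The numbers $c_F\in\R\setminus\{0\}$ and $n_F\in\mathbb Z$ depend only on the block. Put $k=n_P$ and $l=n_Q$, so that $1\le k,l\le d$. The block is \emph{curved} if $k\ne l$ and \emph{flat} if $k=l$. It is \emph{$c_0$-separated} if it is curved or if $|c_P-c_Q|\ge c_0\max(|c_P|,|c_Q|)$.

The next two theorems deal with the exceptional scales and with the blocks.

\begin{theorem}\label{single}
For every $R>0$, the operator $R^{-1}\int_{-R}^R|f(x-P(t))g(x-Q(t))|\,dt$ has norm $\lesssim N_r(\Gamma)$.
\end{theorem}

\begin{theorem}\label{block}
Let $A\ge A_0(d,c_0)$, and let $J$ be a finite interval in a $c_0$-separated block. If the block is curved, then $\sum_{j\in J}T_j$ and $\sup_{j\in J}|\Av_j|$ have norm $\lesssim1$. If it is flat, there is a real $\beta$, depending only on the block, such that $|\beta-1|\ge c_0/2$ and
\[
\Big\|\sum_{j\in J}T_j\Big\|\lesssim1+\|H_\beta\|,\qquad \Big\|\sup_{j\in J}|\Av_j|\Big\|\lesssim1+\|M_\beta\|.
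\]
If $k=l=1$, then $\beta=Q'(0)/P'(0)$.
\end{theorem}

The matching lower bounds do not require linear independence.

\begin{lemma}\label{lower}
We have $\|M_\Gamma\|\gtrsim N_r(\Gamma)$. If $P(t)=t$ and $\alpha=Q'(0)$, then also $\|H_\Gamma\|\gtrsim N_r(\Gamma)$, $\|H_\Gamma\|\ge\|H_\alpha\|$ and $\|M_\Gamma\|\ge\|M_\alpha\|$.
\end{lemma}

Theorem \ref{single} and Lemma \ref{lower} are proved in Section \ref{ssingle}, and Theorem \ref{block} occupies the rest of the paper. We first deduce the main results. In each case the exceptional scales are estimated one at a time by Theorem \ref{single}.

\begin{proof}[Proof of Theorem \ref{th1}]
For Schwartz $f,g$, each $T_j(f,g)(x)$ is continuous in the coefficients, so we may assume that $P,Q$ are linearly independent. Take $c_0=1$. The two transposes of $T_j$ are the operators $T_j$ of the curves $(-P,Q-P)$ and $(P-Q,-Q)$. These curves have the same $w$ and the same blocks as $\Gamma$. Since $p_1,p_2,r'\in(1,\infty)$, on each block we may work with whichever of the three curves we like. The numbers $0,P(t_-),Q(t_-)$ are distinct, so for one of the three the two components have opposite signs at $t_-$. For that curve the block is $1$-separated. Now apply Theorem \ref{block} and \eqref{lines}.
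\end{proof}

\begin{proof}[Proof of Theorems \ref{th3} and \ref{th2}]
The lower bounds in Theorem \ref{th3} are Lemma \ref{lower}. The upper bounds are trivial if $Q=\alpha t$. Otherwise every flat block has $k=l=1$, $c_P=1$ and $c_Q=\alpha$. It is therefore $\frac{c_0}{1+c_0}$-separated, and Theorem \ref{block} applies with $\beta=\alpha$.

If $\tau(t)\le h\le\frac12$, then $|Q'(t)|\le3$ and $|1-Q'(t)|\le4h$. The polynomial $1-Q'$ has degree at most $d-1$ and modulus at least $c_0$ at $0$. By the Remez inequality,
\[
|\{|t|\le R:|1-Q'(t)|\le4h\}|\lesssim Rh^{1/(d-1)}.
\]
Hence $N_r(\Gamma)\lesssim1$ for $r\ge\frac{d-1}d$. Theorem \ref{th2} now follows from Theorem \ref{th3}, using $\|H_0\|+\|M_0\|\lesssim1$ for (i), and \eqref{lines} and Theorem A(c) for (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th4}]
The function $\tau=|1-u|/(1+|u|)$ extends continuously to $\R\cup\{\infty\}$, and $u$ has the same limits as $Q/P$ at $0$ and $\infty$. If $n=\infty$, then $\tau$ vanishes at $0$ or $\infty$, and $N_r(\Gamma)=\infty$. Otherwise, for small $h$, the set $\{\tau\le h\}$ lies in a fixed compact subset of $\R\setminus\{0\}$ and has measure comparable to $h^{1/n}$, or is empty if $n=0$. So (i) and (ii) are equivalent. By Lemma \ref{lower}, (ii) follows from (iii), and from $\|H_\Gamma\|<\infty$ if $P(t)=t$.

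Suppose $N_r(\Gamma)\le N$. On a flat block, \eqref{mono} gives
\[
\tau\le C(d)\Big(\frac{|c_P-c_Q|}{\max(|c_P|,|c_Q|)}+\frac1A\Big)\quad\text{on }[t_-/2,t_-].
\]
By the definition of $N_r$, the right side is at least $(4N)^{-r/(1-r)}$. So for some $c_0=c_0(d,r,N)$ and all large $A$, every block is $c_0$-separated. If $r>\frac23$, we conclude by Theorem \ref{block}, \eqref{lines} and Theorem A(c). If instead the degrees and the orders of vanishing differ, every unbounded block is curved, and Theorem \ref{single} handles the finitely many other scales.
\end{proof}

\section{Treatment of the exceptional scales}\label{ssingle}

\subsection{Proof of Theorem \ref{single}}
For $r\ge1$ use the inequalities of Minkowski and H\"older. Let $r<1$, $\theta=\frac1r-1$, $N=N_r(\Gamma)$ and $f,g\ge0$. Rescaling $t$, we take $R=1$.

We start with a standard decomposition (compare \cite{DW}). Let $Y$ be the set of complex zeros of $tP'Q'(P'-Q')$. For $t\in[-1,1]$, let $t_0$ be a point of $\operatorname{Re}Y$ nearest to $t$. Then $|t-t_0|\le1$, and
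\[
|t'-z|\sim|t-t_0|+|t_0-z|\qquad\text{for }z\in Y,\ |t'-t|\le\tfrac12|t-t_0|.
\]
Cut $[-1,1]$ where $t_0$ changes, at $t_0$, and where $|t-t_0|=|t_0-z|$. This gives $O(1)$ intervals $E$, each on one side of its $t_0$, such that for $t\in E$ and $t'$ as above
\begin{equation}\label{comp}
\begin{gathered}
|P'(t')|\sim c_1|t-t_0|^{n_1},\qquad |Q'(t')|\sim c_2|t-t_0|^{n_2},\\
|(P'-Q')(t')|\sim c_3|t-t_0|^{n_3},
\end{gathered}
\end{equation}
with integers $n_i\ge0$. After one more cut we may assume, by symmetry, that $|Q'|\lesssim|P'|$ on $E$. Translating $f$ and $g$, we may also assume that $P$ and $Q$ vanish at the endpoint of $E$ nearest to $t_0$.

Consider the integers $i$ for which $E_i=\{t\in E:2^{i-1}<|t-t_0|\le2^i\}$ is nonempty. Choose powers of two
\[
a_i\sim c_12^{i(n_1+1)},\qquad e_i\sim c_32^{i(n_3+1)}
\]
such that $e_i\le a_i$, and such that $|P|\le a_i$ and $|P-Q|\le e_i$ on $E_i$. By \eqref{comp}, $\tau\sim e_i/a_i$ on a subinterval of $[-1,1]$ of length $\sim2^i$. Therefore
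\begin{equation}\label{Ni}
N_i:=2^i(e_i/a_i)^{-\theta}\lesssim N.
\end{equation}

Let $S_i(x)=\int_{E_i}f(x-P(t))g(x-Q(t))\,dt$. In the sums below, $I$ and $I'$ are dyadic intervals of lengths $a_i$ and $e_i$, and $f_{I'}=\inf_{I'}\HL f$. The map $(x,t)\mapsto(x-P(t),x-Q(t))$ is injective on $\R\times E_i$, with Jacobian of modulus $\sim2^{-i}e_i$. Hence
\[
\int_IS_i\lesssim\frac{2^i}{e_i}\sum_{I'\subset3I}\int_{I'}f\int_{3I'}g\lesssim2^ie_i\sum_{I'\subset3I}f_{I'}g_{I'}.
\]
As in \cite{KS,LX}, we apply H\"older's inequality on each $I$ and get
\begin{equation}\label{Si}
\int S_i^r\lesssim N_i^r\sum_Ie_i\Big(\sum_{I'\subset I}f_{I'}g_{I'}\Big)^r.
\end{equation}
Since $r<1$, it suffices to sum \eqref{Si} in $i$.

If $n_3\le n_1$, then $N_i$ is comparable to an increasing geometric sequence, so $\sum_iN_i^r\lesssim N^r$. The right side of \eqref{Si} is at most $N_i^r\|\HL f\,\HL g\|_r^r$, and we are done.

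If $n_3>n_1$, all the $N_i$ may be comparable; this is what happens at the endpoint. However, now both $e_i$ and $e_i/a_i$ grow geometrically. We claim that for $1<p<\infty$
\begin{equation}\label{pack}
\sum_i\sum_Ie_i\Big(\sum_{I'\subset I}f_{I'}^{p/r}\Big)^r\lesssim\|f\|_p^p.
\end{equation}
The theorem follows from \eqref{Ni}--\eqref{pack} by H\"older's inequality with exponents $p_1/r$ and $p_2/r$, applied first in $I'$ and then in $(i,I)$.

To prove \eqref{pack}, let $\mathcal I_m$ be the family of maximal dyadic intervals in $\{\HL f>2^m\}$. By subadditivity of $x\mapsto x^r$, the left side is at most a constant times
\[
\sum_{m\in\mathbb Z}2^{mp}\sum_{I_0\in\mathcal I_m}\sum_i\sum_Ie_i\,\big(\#\{I':I'\subset I\cap I_0\}\big)^r.
\]
The sum over $I$ vanishes if $e_i>|I_0|$. Otherwise it equals
\[
|I_0|\Big(\frac{e_i}{\min(a_i,|I_0|)}\Big)^{1-r}\le|I_0|\Big[\Big(\frac{e_i}{a_i}\Big)^{1-r}+\Big(\frac{e_i}{|I_0|}\Big)^{1-r}\Big].
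\]
Both ratios are at most $1$ and grow geometrically, so the sum over $i$ is $\lesssim|I_0|$. What remains is $\sum_m2^{mp}|\{\HL f>2^m\}|\lesssim\|f\|_p^p$. \qed

\subsection{Proof of Lemma \ref{lower}}
We adapt the example in \cite{LX}. Fix $R$ and $h$. The set $\{|t|\le R:\tau\le h\}$ has $O(1)$ components. If it has positive measure, it contains an interval $E$ of comparable measure with $\operatorname{dist}(E,0)\ge2|E|$. By symmetry assume $\sup_E|Q'|\le3\sup_E|P'|$, and put $a=|E|\sup_E|P'|$. Markov's inequality for polynomials gives $|P(E)|\gtrsim a$. On $E$, the function $P-Q$ stays within $4ha$ of some number $y_0$. Let
\[
f(y)=\varphi\Big(\frac y{ha}\Big),\qquad g(y)=\varphi\Big(\frac{y-y_0}{5ha}\Big).
\]
For $x\in P(E)$, the set of $t\in E$ with $|x-P(t)|\le ha$ has measure at least $h|E|$, and $f(x-P(t))g(x-Q(t))=1$ there. Thus $\|M_\Gamma\|(ha)^{1/r}\gtrsim a^{1/r}h|E|/R$, which gives $\|M_\Gamma\|\gtrsim N_r(\Gamma)$.

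Let $P(t)=t$. If $h\le\frac12$, then $|Q'|\le3$ on $E$, and the same example applies with $a=|E|$. For $x\in E$, only $t$ with $|t-x|\le|E|$ contribute. These have one sign and satisfy $|t|\le2R$, so the same lower bound holds for $H_\Gamma$. The values $h>\frac12$ contribute $O(1)$ to $N_r(\Gamma)$, and $\|H_\Gamma\|\gtrsim1$ because $|H_\Gamma(e^{i\lambda\cdot}\varphi,\varphi)|\to\pi\varphi^2$ pointwise as $\lambda\to\infty$. Finally, the norms are unchanged when $Q(t)$ is replaced by $Q(\varepsilon t)/\varepsilon$. Let $\varepsilon\to0$ and use Fatou's lemma. \qed

\section{Decomposition of the operator on a block}\label{sdec}

From now on we are in the setting of Theorem \ref{block}. Implicit constants do not depend on $A$. Put $a_j=|c_P|2^{kj}$ and $b_j=|c_Q|2^{lj}$. We may interchange $(P,f,p_1)$ with $(Q,g,p_2)$, which replaces $\beta$ by $1/\beta$. We can therefore assume that
\begin{equation}\label{norm}
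b_j\le a_j,\qquad|P'(t)-Q'(t)|\sim|P'(t)|\qquad(j\in J,\ 2^{j-2}\le|t|\le2^{j+2}).
\end{equation}
On a flat block this follows from \eqref{mono} and separation. On a curved block, suppose that $|c_Pt^k|=|c_Qt^l|$ on some circle in $\Omega$. Then $Q/P$ is close to $1$ at one point of the circle and close to $-1$ at another. This is impossible, because $|P-Q|/|P|$ is constant on the circle up to a factor $1+O(A^{-1/2})$. So one monomial dominates throughout $\Omega$, and after the interchange $b_j\le A^{-1/2}a_j$ for $j\in J$. This gives \eqref{norm}.

We measure the curvature at scale $2^j$ by
\[
\delta_j=b_j\ \text{ (curved block)},\qquad \delta_j=|c_{w'}c_Pc_Q|\,2^{j(n_{w'}+1+2k)}\ \text{ (flat block)}.
\]
In both cases
\begin{equation}\label{delta}
\delta_j\sim|t\,w'(t)P(t)Q(t)|\qquad(2^{j-2}\le|t|\le2^{j+2}).
\end{equation}
Indeed, on a curved block $u=O(A^{-1/2})$ for these $t$. Then \eqref{uvw} and \eqref{mono} give $wP=\frac{l-k}k+O(A^{-1/2})$, so $n_w=-k$ and $|tw'P|\sim1$.

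On a flat block, $\delta_j$ controls the distance from $\Gamma$ to the graph of one of the functions
\[
\gamma_{\beta,\kappa}(s)=\kappa^{-1}\log(1-\beta+\beta e^{\kappa s}),\qquad\gamma_{\beta,0}(s)=\beta s.
\]

\begin{lemma}\label{osc}
On a flat block, $n_{w'}+1+2k\ge1$. There are real numbers $\kappa$ and $\beta=(c_Q/c_P)(1+O(A^{-1/2}))$, depending only on the block, such that for $j\in J$ and $2^{j-1}\le|t|\le2^{j+1}$,
\[
|\kappa|a_j+\delta_j/b_j\lesssim A^{-1/2},\qquad|Q(t)-\gamma_{\beta,\kappa}(P(t))|\lesssim\delta_j.
\]
If $k=1$, then $\beta=Q'(0)/P'(0)$.
\end{lemma}

The proof is in the Appendix. In particular, on every block $\delta_j\le b_j$ and $\delta_{j+1}\ge2\delta_j$. We need two more lemmas, whose proofs are postponed to Sections \ref{svec} and \ref{spar}.

\begin{definition}
An \emph{admissible average} is an operator
\[
\Av(F,G)(x)=\int_EF(x-\phi_1(t))\,G(x-\phi_2(t))\,dt,
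\]
where $E$ is an interval, $\phi_1,\phi_2\in C^1(E)$, and for some $0<b\lesssim a$,
\[
|\phi_1|\lesssim a\lesssim|\phi_1'|,\qquad|\phi_2|\lesssim b\lesssim|\phi_2'|,\qquad|\phi_1'-\phi_2'|\gtrsim a.
\]
\end{definition}

By \eqref{norm}, $T_j$ and $\Av_j$ are dominated by a sum of two admissible averages.

\begin{lemma}\label{vec}
For any finite family of admissible averages $\Av^\nu$ and every $r>\frac12$,
\[
\Big\|\sum_\nu\Av^\nu(|F_\nu|,|G_\nu|)\Big\|_r\lesssim\|(F_\nu)\|_{L^{p_1}(\ell^2)}\|(G_\nu)\|_{L^{p_2}(\ell^2)}.
\]
\end{lemma}

\begin{lemma}\label{para}
Let $\sigma_j$, $j\in J$, lie in a bounded subset of $\mathcal S(\R^2)$, with $\sigma_j(0,0)=0$. The bilinear operator with symbol $\sum_{j\in J}\sigma_j(a_j\xi,b_j\eta)$ has norm $\lesssim1$.
\end{lemma}

The symbol of $T_j$ is $m_j(a_j\xi,b_j\eta)$, where
\[
m_j(\xi,\eta)=\int e^{-i(\xi P(2^jt)/a_j+\eta Q(2^jt)/b_j)}\psi(t)\frac{dt}t.
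\]
We have $m_j(0,0)=0$. Outside a region $C_1^{-1}\le|\xi/\eta|\le C_1$, with $C_1=C_1(d)$, the derivative of the phase has modulus $\gtrsim|\xi|+|\eta|$. There $m_j$ and all its derivatives decay rapidly, uniformly in $j$.

Choose $\tilde\psi\in C_c^\infty(\R\setminus\{0\})$ equal to $1$ for $(2C_1)^{-1}\le|\xi|\le2C_1$. Let $\Delta_\lambda$ and $\tilde\Delta_\lambda$ have multipliers $\psi(\cdot/\lambda)$ and $\tilde\psi(\cdot/\lambda)$. Sums in $\lambda$ are over powers of two. Put
\[
T_{j,\lambda}(f,g)=T_j(\tilde\Delta_{\lambda b_j/a_j}f,\Delta_\lambda g),\qquad \Pi_j=T_j-\sum_{\lambda b_j\ge1}T_{j,\lambda}.
\]
By the decay just noted, $\Pi_j$ has symbol $\sigma_j(a_j\xi,b_j\eta)$ with $\sigma_j$ as in Lemma \ref{para}. Define $\lambda(j,m)$ by $2^m\le\lambda(j,m)\delta_j<2^{m+1}$. Then
\begin{equation}\label{split}
\sum_{j\in J}T_j=\sum_{j\in J}\Pi_j+\sum_{m\ge0}\sum_{j\in J}T_{j,\lambda(j,m)}+\mathcal R,\qquad \mathcal R=\sum_{j\in J}\ \sum_{b_j^{-1}\le\lambda<\delta_j^{-1}}T_{j,\lambda}.
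\end{equation}
On a curved block $\mathcal R=0$. The two main estimates are the following.

\begin{proposition}\label{decay}
If $j\in J$ and $\lambda\delta_j\ge1$, then
\[
\|T_j(f,\Delta_\lambda g)\|_1+\|\Av_j(f,\Delta_\lambda g)\|_1\lesssim(\lambda\delta_j)^{-1/192}\|f\|_2\|g\|_2.
\]
\end{proposition}

\begin{proposition}\label{res}
On a flat block, $\|\mathcal R\|\lesssim1+\|H_\beta\|$, with $\beta$ from Lemma \ref{osc}.
\end{proposition}

They are proved in Sections \ref{sdecay} and \ref{sflat}. Proposition \ref{decay} implies that, for some $c=c(p_1,p_2)>0$,
\begin{equation}\label{high}
\Big\|\sum_{j\in J}|T_{j,\lambda(j,m)}(f,g)|\Big\|_r\lesssim2^{-cm}\|f\|_{p_1}\|g\|_{p_2}.
\end{equation}
To see this, note that $\lambda(j,m)$ and $\lambda(j,m)b_j/a_j$ are lacunary in $j$. The second sequence is a multiple of $1/a_j$ on a curved block and of $1/\delta_j$ on a flat one. So Lemma \ref{vec} and the Littlewood--Paley inequality give \eqref{high} with $c=0$ for all $p_1,p_2$. For $p_1=p_2=2$, Proposition \ref{decay}, the Cauchy--Schwarz inequality in $j$ and Plancherel's theorem give $c=\frac1{192}$. Replace the absolute values by fixed unimodular functions of $(j,x)$, and apply the bilinear Riesz--Thorin theorem, which remains valid for $r<1$ (see \cite{GM}). This proves \eqref{high}.

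The bound for $\sum_jT_j$ in Theorem \ref{block} follows from \eqref{split}, Lemma \ref{para}, \eqref{high} and Proposition \ref{res}.

\section{The decay estimate from $L^2\times L^2$ to $L^1$}\label{sdecay}

Say that a real function $F$ \emph{has size} $\sigma$ if $|F|\sim\sigma$ and its derivatives of each order are $O(\sigma)$. Sizes multiply and divide.

Treat $t>0$ and $t<0$ separately, substitute $s=P(2^jt)/a_j$, and rescale $x$ by $a_j$. Both operators in Proposition \ref{decay} take the form
\[
T(f,g)(x)=\int f(x-s)\,g(x-\gamma(s))\,\chi(s)\,ds,\qquad\gamma(s)=Q(2^jt)/a_j.
\]
Here $\gamma$ is defined on an interval $I$ of length $\sim1$ with $|s|\lesssim1$ on $I$. The function $\chi$ has bounded derivatives and is supported at distance $\gtrsim1$ from the ends of $I$. In this section primes denote derivatives in $s$. Put
\[
b=b_j/a_j,\qquad u=\gamma',\qquad W=\frac{u'}{u(1-u)}=a_jw(2^jt).
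\]
Then $|\gamma|\lesssim b$. By \eqref{mono}, \eqref{norm}, \eqref{delta} and Cauchy's estimates, the functions
\[
u,\quad1-u,\quad W,\quad W'\qquad\text{have sizes}\qquad b,\quad1,\quad\omega,\quad K=\delta_j/b_j,
\]
for some $\omega$. It follows that $K\lesssim\omega\lesssim1$ and that $u'$ has size $b\omega$. We denote the rescaled frequency $\lambda a_j$ again by $\lambda$. The quantity $\lambda\delta_j$ in the proposition becomes
\[
D=\lambda bK\ge1.
\]
Fix $s_0\in I$. Following the plan of \cite{Li13}, we prove two estimates, one of which is for small $b$. In both, $\hat g$ is supported in $\{\lambda/2\le|\eta|\le2\lambda\}$.

\begin{lemma}\label{first}
$\|T(f,g)\|_2\lesssim(bD)^{-1/6}\|f\|_2\|g\|_2$ if $bD\ge1$.
\end{lemma}

\begin{lemma}\label{second}
If $b$ is sufficiently small and $0<\ell\le b$, then
\[
\|T(f,g)\|_1\lesssim\big(D\ell+(b/\ell)^{1/2}D^{-1/8}\big)\|f\|_2\|g\|_2.
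\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{decay}]
Since $\|T(f,g)\|_1\lesssim\|f\|_2\|g\|_2$, we may assume that $D$ is large. If $bD\le D^{1/16}$, then $b$ is small, and Lemma \ref{second} with $\ell=bD^{-1/8}$ gives the factor $D^{-1/16}$.

Let $bD>D^{1/16}$. For arbitrary $f,g\in L^2$ put $f_i=f\Id_{[i,i+1)}$ and $g_n=g\Id_{[n,n+1)}$. The function $T(f_i,\Delta_\lambda g_n)$ is supported within $O(1)$ of $i$. By Lemma \ref{first} its $L^1$ norm is $\lesssim(bD)^{-1/6}\|f_i\|_2\|g_n\|_2$. It is also $\lesssim(1+|i-n|)^{-4}\|f_i\|_2\|g_n\|_2$, by the decay of the kernel of $\Delta_\lambda$, since $\lambda\gtrsim1$. Take the geometric mean and sum in $i,n$. This gives the factor $(bD)^{-1/12}\le D^{-1/192}$.
\end{proof}

\subsection{Proof of Lemma \ref{first}}
We use a form of a trilinear estimate from \cite{Li13}. Let $\mathcal D=\partial_\xi\partial_\eta(\partial_\xi-\partial_\eta)$. Suppose that $\mathcal D\Phi$ has size $B$ on a unit square, and that $\zeta$ is supported in that square and has bounded derivatives. Then
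\begin{equation}\label{tri}
\Big|\iint F_1(\xi)F_2(\eta)F_3(\xi+\eta)e^{-i\Phi}\zeta\,d\xi\,d\eta\Big|\lesssim B^{-1/6}\prod_{i=1}^3\|F_i\|_2.
\end{equation}
We recall the proof, because it matters that nothing else is assumed about $\Phi$. Normalize $\|F_i\|_2=1$. By Cauchy--Schwarz in $\xi+\eta$, the square of the left side is at most
\[
\int\Big|\iint F_1^h(\xi)F_2^{-h}(\eta)e^{-i\Phi_h}\zeta_h\,d\xi\,d\eta\Big|\,dh.
\]
Here $F^h=F\,\overline{F(\cdot+h)}$, $\Phi_h(\xi,\eta)=\Phi(\xi,\eta)-\Phi(\xi+h,\eta-h)$, and $\zeta_h$ is a smooth amplitude. The inner integral is $O(1)$. Moreover, $\partial_\xi\partial_\eta\Phi_h$ has size $B|h|$ on the rectangle where $\Phi_h$ is defined. So $\partial_\eta(\Phi_h(\xi,\eta)-\Phi_h(\xi',\eta))$ has size $B|h||\xi-\xi'|$ as a function of $\eta$. Two integrations by parts bound the $TT^*$ kernel by $C(1+B|h||\xi-\xi'|)^{-2}$. Thus the inner integral is also $\lesssim(B|h|)^{-1/2}\|F_1^h\|_2\|F_2^{-h}\|_2$. Use the first bound for $|h|\le B^{-1/3}$ and the second for the other $h$. Since $\int\|F_i^h\|_2^2\,dh=1$, we obtain \eqref{tri}.

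The symbol of $T$ is $m(\xi,\eta)=\int e^{-i(\xi s+\eta\gamma(s))}\chi(s)\,ds$. For $|\eta|\sim\lambda$, the second derivative of the phase has size
\[
\mu=\lambda b\omega,\qquad D\lesssim\mu\lesssim\lambda.
\]
Let $s_*\in I$ solve $u(s_*)=-\xi/\eta$. The leading term of the stationary phase expansion is
\[
m_0=c_\pm|\eta u'(s_*)|^{-1/2}\chi(s_*)e^{-i\Phi},\qquad\Phi=\xi s_*+\eta\gamma(s_*),
\]
with $m_0=0$ if there is no such $s_*$. It is supported in a strip $|\xi+\eta u(s_0)|\le C\mu$. In this strip the phase divided by $\mu$ has bounded derivatives, so $m-m_0=O(\mu^{-3/2})$. Outside it, $|m|\lesssim|\xi+\eta u(s_0)|^{-1}$ if $C$ is large. Hence $\sup_\eta\|(m-m_0)(\cdot,\eta)\|_2\lesssim\mu^{-1/2}$. By Cauchy--Schwarz, $m-m_0$ contributes $O(\mu^{-1/2})$ to the norm from $L^2\times L^2$ to $L^2$, which is acceptable.

For $m_0$ we compute
\[
\partial_\xi s_*=-\frac1{\eta u'},\qquad\partial_\eta s_*=-\frac u{\eta u'},\qquad\partial_\xi\Phi=s_*,\qquad\xi+\eta=\eta(1-u),
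\]
with all functions evaluated at $s_*$. Therefore
\[
\partial_\xi\partial_\eta\Phi=-\frac1{(\xi+\eta)W},\qquad\mathcal D\Phi=-\frac{W'}{\eta^2W^2u'}.
\]
By induction, the derivatives of $s_*$ of order $n$ are $O(\mu^{-n})$.

Take a smooth partition of unity adapted to a grid of overlapping squares $I_1\times I_2$ of side $c\mu$. Keep the squares which meet the support of $m_0$ at a point with $\lambda/2\le|\eta|\le2\lambda$. If $c$ is small, then on each of them $|\eta|\sim\lambda$ and $s_*$ is defined. After rescaling such a square to a unit square, $\mathcal D\Phi$ has size
\[
\frac{\mu^3K}{\lambda^2\omega^2\cdot b\omega}=bD,
\]
and the amplitude is $\mu^{-1/2}$ times a function with bounded derivatives. By \eqref{tri}, the square contributes at most
\[
C(bD)^{-1/6}\|\hat f\|_2\,\|\hat g\|_{L^2(I_2)}\,\|\hat h\|_{L^2(I_1+I_2)}
\]
to the pairing of $T(f,g)$ with $h\in L^2$. The squares meet the strip, $|u(s_0)|\lesssim1$ and $|1-u(s_0)|\sim1$. So the intervals $I_2$ have bounded overlap, and so do the intervals $I_1+I_2$. Summing by Cauchy--Schwarz finishes the proof. \qed

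\subsection{Proof of Lemma \ref{second}}
Put $\kappa_0=W(s_0)$ and
\[
\Psi(z)=\frac{1-e^{-\kappa_0z}}{\kappa_0},\qquad\Theta=-\Psi(-\gamma),\qquad U=\Theta'=e^{\kappa_0\gamma}u,\qquad V=e^{\kappa_0\gamma}(1-u).
\]
Direct computation gives
\[
V'/V=u(\kappa_0-W)=O(bK),\qquad(\log|U|)''=(1-u)W'+u'(\kappa_0-W).
\]
The last term is $O(bK)$. Since $b$ is small,
\begin{equation}\label{logU}
|(\log|U|)''|\sim K\quad\text{on }I.
\end{equation}
Also $\partial_x\Psi(x-\gamma(s+x))=\Psi'(x)V(s+x)$. Integrating in $x$, we get
\begin{equation}\label{lin}
\Psi(x-\gamma(s+x))=V(s_0)\Psi(x)-\Theta(s)+O(bK\ell)\qquad(0\le x\le\ell).
\end{equation}

Let $\Lambda=\lambda D^{-1/2}$ and
\[
\mathcal Cf(x)=\sup_{|\eta|\ge\Lambda}\Big|\int f(x-s)e^{-i\eta\Theta(s)}\chi(s)\,ds\Big|.
\]
We first show, by the $TT^*$ argument of Stein and Wainger \cite{SW}, that
\begin{equation}\label{carl}
\|\mathcal Cf\|_2\lesssim D^{-1/8}\|f\|_2.
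\end{equation}
Linearize the supremum. The $TT^*$ kernel at two points differing by $h$ is an integral in $s$ with amplitude $\chi(s)\chi(s+h)$ and phase $\eta_1\Theta(s)-\eta_2\Theta(s+h)$, where $|\eta_i|\ge\Lambda$. Pass to the variable $\sigma=\Theta(s+h)/b$, whose derivative has size $1$. The $\sigma$-derivative of the phase is $b\big(\eta_1U(s)/U(s+h)-\eta_2\big)$. By \eqref{logU}, the second derivative has modulus $\gtrsim b\Lambda K|h|=D^{1/2}|h|$. Van der Corput's lemma bounds the kernel by $CD^{-1/4}|h|^{-1/2}\Id_{|h|\le C}$, and Schur's test gives \eqref{carl}.

Define $g_1\in L^2$ by $g_1'=\lambda g$, and let $g^*=|g|+|g_1|+\lambda^{-1}|g'|$. For a large constant $C_2$ put
\[
\mathcal F(y)=\Big(\int_{|z-y|\le C_2}|f|^2\Big)^{1/2},\qquad\mathcal G(y)=\Big(\frac1b\int_{|z-y|\le2C_2b}|g^*|^2\Big)^{1/2}.
\]
Then $\|\mathcal F\|_2\lesssim\|f\|_2$ and $\|\mathcal G\|_2\lesssim\|g\|_2$. We claim that
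\begin{equation}\label{loc}
\frac1\ell\int_y^{y+\ell}|T(f,g)|\lesssim\Big[D\ell\,\mathcal F(y)+(b/\ell)^{1/2}\big(\mathcal Cf(y)+D^{-1/2}\mathcal F(y)\big)\Big]\mathcal G(y).
\end{equation}
Integrating in $y$ and using \eqref{carl} then proves the lemma.

By translation, take $y=0$. Let $\phi(z)=\varphi(z/(C_2b))$. Define $G$ by $G\circ\Psi=g\phi$, with $G=0$ off the range of $\Psi$. Since $\lambda b\gtrsim D\ge1$,
\begin{equation}\label{G1}
\|G\|_2+\lambda^{-1}\|G'\|_2\lesssim b^{1/2}\mathcal G(0).
\end{equation}
Integration by parts gives
\[
\hat G(\eta)=-\lambda^{-1}\int g_1\big[(\phi\Psi')'-i\eta\phi\Psi'^2\big]e^{-i\eta\Psi}\,dz.
\]
By Plancherel's theorem in the variable $\Psi(z)$,
\begin{equation}\label{G2}
\|\hat G\|_{L^2(|\eta|\le\Lambda)}\lesssim\lambda^{-1}(b^{-1}+\Lambda)\,b^{1/2}\mathcal G(0)\lesssim D^{-1/2}b^{1/2}\mathcal G(0).
\end{equation}

For $0\le x\le\ell$,
\[
T(f,g)(x)=\int f(-s)\,G\big(\Psi(x-\gamma(s+x))\big)\,\chi(s+x)\,ds.
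\]
Replacing $\chi(s+x)$ by $\chi(s)$ costs $O(\ell\mathcal F(0)\mathcal G(0))$. Next replace the argument of $G$ by $X-\Theta(s)$, where $X=V(s_0)\Psi(x)$. By \eqref{lin}, \eqref{G1} and $|\Theta'|\sim b$, the cost is at most
\begin{align*}
\int_{|z|\le CbK\ell}\int|f(-s)\,G'(X-\Theta(s)+z)\,\chi(s)|\,ds\,dz
&\lesssim bK\ell\,\mathcal F(0)\,b^{-1/2}\|G'\|_2\\
&\lesssim D\ell\,\mathcal F(0)\mathcal G(0).
\end{align*}
We are left with $\mathcal T(X)=\int f(-s)G(X-\Theta(s))\chi(s)\,ds$, whose Fourier transform is $\hat G(\eta)\int f(-s)e^{-i\eta\Theta(s)}\chi(s)\,ds$. By \eqref{G1} and \eqref{G2},
\[
\|\mathcal T\|_2\lesssim\big(\mathcal Cf(0)+D^{-1/2}\mathcal F(0)\big)b^{1/2}\mathcal G(0).
\]
Since $|dX/dx|\sim1$, the mean of $|\mathcal T(X)|$ over $0\le x\le\ell$ is $\lesssim\ell^{-1/2}\|\mathcal T\|_2$. This proves \eqref{loc}. \qed

\section{The flat case}\label{sflat}

Here we prove Proposition \ref{res}. Let $\gamma=\gamma_{\beta,\kappa}$ be given by Lemma \ref{osc}. When $|\kappa s|\lesssim A^{-1/2}$ we have $\gamma'(s)=\beta(1+O(A^{-1/2}))$. In that range, averages at a single scale along $(s,\gamma(s))$ or along $(P(t),\gamma(P(t)))$ are sums of admissible averages.

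The ratio $b_j/a_j$ does not depend on $j$. So, with $f_\lambda=\tilde\Delta_{\lambda b_j/a_j}f$ and $g_\lambda=\Delta_\lambda g$,
\[
\mathcal R(f,g)=\sum_\lambda\sum_{j\in J_\lambda}T_j(f_\lambda,g_\lambda),\qquad J_\lambda=\{j\in J:\lambda\delta_j<1\le\lambda b_j\}.
\]
The sum is finite and each $J_\lambda$ is an interval. Call an error \emph{harmless} if, for each $\lambda$, it is dominated by $O(1)$ admissible averages of $(|f_\lambda|,|g_\lambda|)$. The sum over $\lambda$ of harmless errors is controlled by Lemma \ref{vec}.

\subsection{Passing to the model curve}
For $j\in J_\lambda$ and $2^{j-1}\le|t|\le2^{j+1}$, Lemma \ref{osc} gives
\[
|g_\lambda(x-Q(t))-g_\lambda(x-\gamma(P(t)))|\lesssim\lambda\delta_j\,\HL g_\lambda(x-Q(t)).
\]
Given $m\ge1$ and $\lambda$, at most one $j$ has $2^{-m}\le\lambda\delta_j<2^{1-m}$. By Lemma \ref{vec} and the Fefferman--Stein and Littlewood--Paley inequalities, these pairs produce an error of norm $\lesssim2^{-m}$. So we may replace $Q$ by $\gamma\circ P$.

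Let $t_1=2^{\min J_\lambda}$ and $t_2=2^{\max J_\lambda}$. Up to a harmless error, $\sum_{j\in J_\lambda}\psi(2^{-j}t)$ may be replaced by $\Id_{t_1<|t|<t_2}$. By \eqref{mono},
\[
\frac1t=\frac{P'(t)}{kP(t)}+O\Big(\frac{\epsilon(t)}{|t|}\Big).
\]
At scale $2^j$ the last term, summed over $\lambda$, has norm $\lesssim\epsilon(2^j)$ by Lemma \ref{vec}. It can be dropped, because $\sum_{j\in J}\epsilon(2^j)^{\min(r,1)}\lesssim1$. The substitution $s=P(t)$ leaves
\[
\frac1k\Big(\int_{P(t_1)}^{P(t_2)}+\int_{P(-t_2)}^{P(-t_1)}\Big)f_\lambda(x-s)\,g_\lambda(x-\gamma(s))\frac{ds}s.
\]
Replacing the limits $P(\pm t_i)$ by $c_P(\pm t_i)^k$ is harmless. If $k$ is even, the two integrals then cancel. If $k$ is odd, they form a symmetric truncation. It therefore suffices to prove
\begin{multline}\label{model}
\Big\|\sum_\lambda\int_{R_\lambda<|s|<R'_\lambda}f_\lambda(x-s)\,g_\lambda(x-\gamma_{\beta,\kappa}(s))\frac{ds}s\Big\|_r\\
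\lesssim(1+\|H_\beta\|)\,\|(f_\lambda)\|_{L^{p_1}(\ell^2)}\|(g_\lambda)\|_{L^{p_2}(\ell^2)}
\end{multline}
for arbitrary finite families of Schwartz functions and arbitrary radii with $|\kappa|R'_\lambda\lesssim A^{-1/2}$. Frequency localization plays no further role.

\subsection{The case $\kappa=0$}
Take a smooth $\chi\ge0$ supported in $[-1,1]$ with $\sum_n\chi(\cdot-n)=1$. Put
\[
f_{\lambda,n}(y)=f_\lambda(y)\,\chi\Big(\frac y{R_\lambda}-n\Big),\qquad g_{\lambda,n}(y)=g_\lambda(y)\,\varphi\Big(\frac12\Big(\frac y{R_\lambda}-n\Big)\Big).
\]
Then
\[
\sum_nH_\beta(f_{\lambda,n},g_{\lambda,n})(x)=\mathrm{p.v.}\int f_\lambda(x-s)\,g_\lambda(x-\beta s)\,\vartheta_\lambda(x,s)\frac{ds}s.
\]
Here $0\le\vartheta_\lambda\le1$, with $\vartheta_\lambda=1$ for $|(1-\beta)s|\le R_\lambda$ and $\vartheta_\lambda=0$ for $|(1-\beta)s|\ge5R_\lambda$. Do the same with $R'_\lambda$ and subtract. Since $|1-\beta|\sim1$, this gives the integral in \eqref{model} up to a harmless error. The square functions of $(f_{\lambda,n})$ and $(g_{\lambda,n})$ are dominated by those of $(f_\lambda)$ and $(g_\lambda)$. So we need only
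\begin{equation}\label{rand}
\Big\|\sum_\nu H_\beta(F_\nu,G_\nu)\Big\|_r\lesssim\|H_\beta\|\,\|(F_\nu)\|_{L^{p_1}(\ell^2)}\|(G_\nu)\|_{L^{p_2}(\ell^2)}
\end{equation}
for finite families. This is a bilinear Marcinkiewicz--Zygmund inequality. Let $\varepsilon_\nu$ be independent random signs. The sum on the left is the expectation of
\[
Y=H_\beta\Big(\sum\varepsilon_\nu F_\nu,\sum\varepsilon_\nu G_\nu\Big).
\]
For each $x$, $Y(x)$ is a polynomial of degree two in the signs, and all moments of such a polynomial are comparable \cite{Bo}. Hence $|\mathbb EY|^r\lesssim\mathbb E|Y|^r$, also for $r<1$. Integrate in $x$, apply the bound for $H_\beta$, and then use the inequalities of H\"older and Khintchine. This proves \eqref{rand}.

\subsection{The case $\kappa\ne0$}\label{chart}
The substitution $x\mapsto\kappa x$ reduces us to $\kappa=1$. All translations in \eqref{model} are then smaller than $1$. By H\"older's inequality for the sum over unit intervals, it is enough to prove \eqref{model} on $x\in[0,1]$, for functions supported in $[-2,3]$. Put
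\[
X=e^{-x},\qquad S=X(1-e^s),\qquad F_\lambda(e^{-y})=f_\lambda(y),\qquad G_\lambda(e^{-y})=g_\lambda(y).
\]
By the definition of $\gamma_{\beta,1}$,
\[
e^{-(x-s)}=X-S,\qquad e^{-(x-\gamma_{\beta,1}(s))}=X-\beta S.
\]
Consequently
\begin{multline*}
\int_{R_\lambda<|S|<R_\lambda'}F_\lambda(X-S)\,G_\lambda(X-\beta S)\frac{dS}S\\
=-\int_{R_\lambda<|X(1-e^s)|<R'_\lambda}f_\lambda(x-s)\,g_\lambda(x-\gamma_{\beta,1}(s))\frac{e^s\,ds}{e^s-1}.
\end{multline*}
Since $|S|\sim|s|$, changing the region on the right to $R_\lambda<|s|<R'_\lambda$ is harmless. Also $e^s/(e^s-1)=1/s+O(1)$. At scale $|s|\sim2^{-i}$, the $O(1)$ term has norm $\lesssim2^{-i}$ by Lemma \ref{vec}, and this is summable. The change of variable preserves all norms up to constants. So \eqref{model} follows from the case $\kappa=0$, and Proposition \ref{res} is proved.

\section{Bilinear maximal functions}\label{smax}

We now bound $\sup_j|\Av_j|$ in Theorem \ref{block}. Let $f,g\ge0$. Write $g=g_j+\sum_{\lambda\delta_j\ge1}\Delta_\lambda g$, so that
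\begin{multline*}
\Av_j(f,g)=\Av_j(f,g_j)+\sum_{\lambda\delta_j\ge1}\Av_j(\tilde\Delta_{\lambda b_j/a_j}f,\Delta_\lambda g)\\
+\sum_{\lambda\delta_j\ge1}\Av_j(f-\tilde\Delta_{\lambda b_j/a_j}f,\Delta_\lambda g).
\end{multline*}
The proof of \eqref{high} applies equally to $\Av_j$ and controls the second term. As in Section \ref{sdec}, the symbol of the third term is a function of $(a_j\xi,b_j\eta)$ lying in a bounded subset of $\mathcal S(\R^2)$. So the third term is $O(\HL f\,\HL g)$.

For the first term, note that $|g_j(y)|\lesssim\HL g(y')$ whenever $|y-y'|\lesssim\delta_j$. On a curved block $\delta_j=b_j$, so this term is also $O(\HL f\,\HL g)$. On a flat block, Lemma \ref{osc} gives
\[
|\Av_j(f,g_j)(x)|\lesssim\frac1{a_j}\int_{|s|\sim a_j}f(x-s)\,\HL g(x-\gamma_{\beta,\kappa}(s))\,ds.
\]
If $\kappa=0$, this is $\lesssim M_\beta(f,\HL g)(x)$. If $\kappa\ne0$, localize and change variables as in Section \ref{chart}. The right side is then $\lesssim M_\beta(F,G)(X)$, where $F$ and $G$ correspond to the localized $f$ and $\HL g$. In both cases the supremum over $j$ has norm $\lesssim\|M_\beta\|$. This completes the proof of Theorem \ref{block}, apart from Lemmas \ref{osc}--\ref{para}.

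\section{Proof of Lemma \ref{vec}}\label{svec}

All functions here are nonnegative. Let $\Av$ be admissible with parameters $a,b$, and let $I$ be a dyadic interval with $b\le|I|<2b$. On $I$, the function $\Av(F,G)$ depends only on $F$ in an interval $I_a\supset I$ of length $\sim a$, and on $G$ in an interval $I_b\supset I$ of length $\sim b$. Give $I,I_a,I_b$ normalized measure. Then
\begin{equation}\label{young}
\frac1{|I|}\int_Ih\,\Av(F,G)\lesssim\|h\|_{L^{q_0}(I)}\|F\|_{L^{q_1}(I_a)}\|G\|_{L^{q_2}(I_b)}
\end{equation}
whenever $q_i\ge1$ and $\sum1/q_i\le2$. For $(q_0,q_1,q_2)=(1,1,\infty)$ and $(1,\infty,1)$, substitute $\phi_1(t)$ or $\phi_2(t)$ for $t$. For $(\infty,1,1)$, use the injective map $(x,t)\mapsto(x-\phi_1(t),x-\phi_2(t))$, whose Jacobian has modulus $\gtrsim a$. The other cases follow by interpolation and H\"older's inequality.

Let $r>1$. Since $\frac1{r'}+\sum_{i=1}^2\max(\frac1{p_i},\frac12)<2$, we can take $q_0<r'$ and $q_i<\min(p_i,2)$. With $\HL_qF=(\HL F^q)^{1/q}$, \eqref{young} gives
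\[
\int h\sum_\nu\Av^\nu(F_\nu,G_\nu)\lesssim\int\HL_{q_0}h\sum_\nu\HL_{q_1}F_\nu\,\HL_{q_2}G_\nu.
\]
The Cauchy--Schwarz, H\"older and Fefferman--Stein inequalities finish this case.

Let $r\le1$. Number the averages so that their parameters $b_\nu$ are nonincreasing. Put $y_\nu=\Av^\nu(F_\nu,G_\nu)$, and let $z_\nu$ be its conditional expectation on the dyadic intervals with $b_\nu\le|I|<2b_\nu$. By \eqref{young}, $z_\nu\lesssim\HL F_\nu\,\HL G_\nu$. So it suffices to show that
\begin{equation}\label{burk}
\Big\|\sum y_\nu\Big\|_r\le\frac1r\Big\|\sum z_\nu\Big\|_r.
\end{equation}
This is a case of Burkholder's concave function inequality \cite{Bu}, and the proof is short. Put $y=\sum y_\nu$, $z=\sum z_\nu$ and $Z_\nu=z_1+\dots+z_\nu$. The function $Z_\nu$ is constant on the intervals defining $z_\nu$, and $y_\nu=0$ almost everywhere on $\{Z_\nu=0\}$. Hence
\[
\int yz^{r-1}\le\sum_\nu\int y_\nu Z_\nu^{r-1}=\sum_\nu\int z_\nu Z_\nu^{r-1}\le\frac1r\int z^r.
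\]
By H\"older's inequality, $\int y^r\le(\int yz^{r-1})^r(\int z^r)^{1-r}$, and \eqref{burk} follows. \qed

\section{Proof of Lemma \ref{para}}\label{spar}

Uniform paraproduct estimates of this kind go back to \cite{MTT,Li08}. We give a direct proof of the version needed here. Let $\Pi$ be the operator, and let $S_\lambda$ have multiplier $\varphi(8\xi/\lambda)$. The symbol of
\[
\Pi(f,g)-\sum_\lambda\Pi(S_\lambda f,\Delta_\lambda g)
\]
is supported where $|\eta|\le16|\xi|$. In that region $|\sigma_j(a_j\xi,b_j\eta)|\lesssim a_j|\xi|$, because $b_j\le a_j$. The derivatives of $\sigma_j(a_j\xi,b_j\eta)$ of order $n\ge0$ are $O(a_j^n(1+a_j|\xi|)^{-n-1})$. Since $a_j$ is lacunary, the symbol is of Coifman--Meyer type, and the corresponding operator is bounded for all $r>\frac12$ \cite{GT,KS}.

For $\lambda/2\le|\eta|\le2\lambda$ write
\[
\sigma_j(a_j\xi,b_j\eta)=\Id_{\lambda b_j<1}\,\sigma_j(a_j\xi,0)+e_{j,\lambda}(a_j\xi,\eta/\lambda).
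\]
After multiplication by a cutoff in the second variable, $e_{j,\lambda}$ has Schwartz seminorms $\lesssim\min(\lambda b_j,(\lambda b_j)^{-1})$, which is summable in $j$. Let $K_j$ be the kernel of the multiplier $\sigma_j(a_j\xi,0)$, and let $f^\star=\sup_n|\sum_{j\le n}K_j*f|$. Then
\[
|\Pi(S_\lambda f,\Delta_\lambda g)|\lesssim(\HL f^\star+\HL\HL f)\,\HL\Delta_\lambda g.
\]
The $K_j$ are Schwartz kernels of mean zero at lacunary scales, so $\|f^\star\|_{p_1}\lesssim\|f\|_{p_1}$ by Cotlar's inequality. The function $\Pi(S_\lambda f,\Delta_\lambda g)$ has spectrum in $\{\lambda/4\le|\xi|\le3\lambda\}$. By Littlewood--Paley theory (in the Hardy space $H^r$ if $r\le1$),
\[
\Big\|\sum_\lambda\Pi(S_\lambda f,\Delta_\lambda g)\Big\|_r\lesssim\Big\|(\HL f^\star+\HL\HL f)\Big(\sum_\lambda|\HL\Delta_\lambda g|^2\Big)^{1/2}\Big\|_r\lesssim\|f\|_{p_1}\|g\|_{p_2}.
\]
This proves the lemma. \qed

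\appendix
\section{The osculating model curve}

We prove Lemma \ref{osc}. For $F$ holomorphic on an annulus centered at $0$, let $\langle F\rangle$ be its constant Laurent coefficient. If $|tF'(t)|\le B|t|^n$ on the annulus for some integer $n$, then
\begin{equation}\label{int}
|F(t)-\langle F\rangle|\le3B|t|^n
\end{equation}
on the annulus obtained by doubling the inner radius and halving the outer one. Indeed, estimate the Laurent coefficients of index $i\ge n$ on the outer circle and the others on the inner circle. The term of index $i\ne0$ is then at most $2^{-|i-n|}B|t|^n$. Each use of \eqref{int} or of Cauchy's estimates below shrinks $\Omega$ by a bounded factor, which does no harm since $A$ is large.

Let $\beta_0=c_Q/c_P$, so that $|\beta_0|\le1$ and $|1-\beta_0|\ge c_0$. Put
\[
v_0=\frac{\beta_0}{1-\beta_0},\qquad\delta(t)=|c_{w'}c_Pc_Q|\,|t|^{n_{w'}+1+2k}\sim|tw'PQ|.
\]
By \eqref{mono}, $u/\beta_0$ and $v/v_0$ are $1+O(A^{-1/2})$ on $\Omega$. Thus $L=\log(v/v_0)$ is holomorphic and $O(A^{-1/2})$, and $L'=wP'$. Cauchy's estimates give
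\[
|wP|+|tw'P|\lesssim A^{-1/2}.
\]
In particular $\delta_j\lesssim A^{-1/2}b_j$. Define
\[
\kappa=\langle w\rangle,\qquad\frac\beta{1-\beta}=v_0e^{\langle L\rangle}.
\]
These numbers are real and depend only on the block. They satisfy $\beta=\beta_0(1+O(A^{-1/2}))$ and $|\kappa P|\lesssim A^{-1/2}$. By the maximum principle, the last bound holds on the whole disc bounded by the outer circle. Hence
\[
F=Q-\gamma_{\beta,\kappa}\circ P
\]
is holomorphic in that disc, and $\langle F\rangle=F(0)=0$.

Let $\tilde u=\gamma_{\beta,\kappa}'\circ P$ and $\tilde v=\tilde u/(1-\tilde u)=\frac\beta{1-\beta}e^{\kappa P}$. Put
\[
G=\log(v/\tilde v)=L-\langle L\rangle-\kappa P.
\]
Then $\langle G\rangle=0$ and $G'=(w-\kappa)P'$. Both $u$ and $\tilde u$ are $\beta_0(1+O(A^{-1/2}))$, so $|u-\tilde u|\sim|\beta_0G|$. Therefore
\begin{equation}\label{FG}
|tF'|=|u-\tilde u|\,|tP'|\sim|QG|.
\end{equation}
Three applications of \eqref{int} give, in turn,
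\[
|w-\kappa|\lesssim\frac\delta{|PQ|},\qquad|G|\lesssim\frac\delta{|Q|},\qquad|F|\lesssim\delta.
\]
The last estimate is the required approximation.

Conversely, $w'=(G'/P')'$. So \eqref{FG} and Cauchy's estimates give $\delta(t)\lesssim\max_{|z|\le2|t|}|F(z)|$. Since $F(0)=0$, the Schwarz lemma yields $\delta(t)\lesssim|t/t'|\,\delta(t')$ for $t,t'$ in the annulus with $2|t|\le|t'|$. We can take $|t'/t|\sim A$. For large $A$ this forces the integer $n_{w'}+1+2k$ to be at least $1$.

Finally, let $k=1$. Then $P'$, $Q'$ and $P'-Q'$ have winding number zero on the circles of $\Omega$, so they have no zeros in the disc. Thus $L$ extends holomorphically to the disc, and $\langle L\rangle=L(0)$. Hence $\beta/(1-\beta)=v(0)$, that is, $\beta=Q'(0)/P'(0)$. \qed

\end{document}
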